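# Albanese kernels of surfaces over $p$-adic fields: elementary proofs of the theorems of Gazaki and Rathore

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gazaki and Rathore proved that Colliot-Thélène's conjecture on the Albanese kernel descends along generically finite rational maps of surfaces over a $p$-adic field. They deduced this from a comparison between a projective surface and its open subsets, proved with motivic cohomology. We prove the descent theorem directly in half a page. We then prove a sharper form of the comparison theorem using divisors of functions and tame symbols.

## 1. Introduction

Let $k$ be a finite extension of $\mathbb Q_p$. Varieties are geometrically connected, but curves lying on a surface need not be. For a smooth quasi-projective variety $U$, let $H_0(U)$ be Suslin's group of zero-cycles. It equals $CH_0(U)$ when $U$ is projective. Put
$$F^2(U)=\ker\bigl(\mathrm{alb}\colon H_0(U)^{\deg 0}\to \mathrm{Alb}_U(k)\bigr),$$
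where $\mathrm{Alb}_U$ is Serre's semi-abelian Albanese variety. The map $\mathrm{alb}$ is computed by summing over $\bar k$, so no rational point is needed.

Call an abelian group **FD** if it is the direct sum of a finite group and a divisible group. Colliot-Thélène's conjecture ([CT95], [RS, Conj. 3.5.4]) says that $F^2(X)$ is FD for every smooth projective $X$.

### Known results

Under hypotheses on the reduction, the conjecture was proved for products of curves by Raskind and Spiess [RS], and for certain abelian and Kummer surfaces by Gazaki and Love [GL]. Gazaki and Rathore proved two general theorems.

* **Descent** [GR, Thm. 1.2]. Let $X\dashrightarrow Y$ be a generically finite rational map of smooth projective surfaces, possibly defined only over a finite extension of $k$. If $F^2(X_L)$ is FD for all finite $L/k$, then $F^2(Y)$ is FD.
* **Comparison** [GR, Thms. 1.5, 4.5]. Let $U$ be open in a smooth projective surface $X$, with complement finite or a simple normal crossing divisor. Then $F^2(U_L)$ is FD for all finite $L/k$ if and only if the same holds for $F^2(X_L)$. Hence the conjecture for smooth projective surfaces is equivalent to its analogue for smooth quasi-projective surfaces.

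They deduce the first theorem from the second. I know of no other proofs in the literature.

### What is new

**Theorem A.** *Let $Y$ be a smooth projective surface over $k$ and $L/k$ a finite extension. Let $\pi\colon X\dashrightarrow Y_L$ be a dominant rational map from a smooth projective $L$-variety of any dimension. If $F^2(X)$ is FD, then $F^2(Y)$ is FD.*

**Theorem B.** *Let $U$ be any dense open subset of a smooth projective surface $X$ over $k$. Then $F^2(U)\to F^2(X)$ has FD kernel and finite cokernel. In particular, $F^2(U)$ is FD if and only if $F^2(X)$ is FD.*

Every smooth quasi-projective surface has a smooth projective compactification, so these statements contain both theorems of [GR]. Neither needs a hypothesis over all finite extensions.

The main contribution is the proofs. Theorem A (§2) uses neither Theorem B nor the Suslin homology of open varieties, so it bypasses the comparison theory of [GR, §§2–4].

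The proof of Theorem B (§§3–5) writes down generators for the kernel of $H_0(U)\to CH_0(X)$ and checks relations among them directly. It avoids the following ingredients of [GR]:

* triangulated motives, cdh cohomology of singular curves, and higher Chow groups;
* the comparison with compactly supported étale cohomology used to bound torsion in $H_0(U)$;
* the analysis of continuous homomorphisms between $p$-adic tori.

### Quoted results

We use three arithmetic theorems, all of which are also used in [GR].

**(I)** For a smooth projective surface $Y/k$ and $n\ge1$, the $n$-torsion subgroup $CH_0(Y)[n]$ is finite [CT93, Thm. 8.1].

**(II)** (Bloch [Bl], Saito [Sa, II, Thms. 4.1, 5.1].) For a smooth projective geometrically connected curve $C/k$, put $SK_1(C)=\operatorname{coker}\bigl(K_2(k(C))\to\bigoplus_x k(x)^\times\bigr)$. The kernel $V(C)$ of the norm $SK_1(C)\to k^\times$ is FD.

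**(III)** (Moore; see [Mi, Appendix].) The group $K_2(k)$ is FD.

Theorem A uses only (I). Theorem B uses only (II) and (III), which correspond to its special cases $U=C\times\mathbb G_m$ and $U=\mathbb G_m^2$ [GR, §5.3].

We also use two standard geometric facts throughout.

* Every zero-cycle on a smooth projective variety is rationally equivalent to one supported in a given dense open set.
* Let $q\colon W\to V$ be a finite flat map of smooth $\bar k$-schemes, and let $a$ be a morphism from $W$ to a commutative algebraic group. Then the *trace* $v\mapsto a(q^*v)$ is a morphism on $V$.

### Credit for ideas

The push–pull argument is standard, and is applied to finite morphisms in [GL] and [GR]. From [GR] I take the division of the boundary contribution into $V(D_i)$, $K_2$ and a torus, and the use of constant functions on divisors to cut down the torus. The local symbols follow Rosenlicht–Serre [Se2] and Wiesend [Wi]. A motivic counterpart of Lemma 4 is the Gysin sequence used in [Ya]. Our proof of that lemma adapts the algorithm for intersection numbers in [Fu1, §3.3].

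## 2. Proof of Theorem A

Call an abelian group $A$ *almost divisible* if $NA$ is divisible for some $N\geq1$.

**Lemma 1.**

1. *Almost divisible groups are closed under quotients and extensions.*
2. *An almost divisible group $A$ is FD if all the groups $A[n]$ are finite, or if all the groups $A/n$ are finite.*
3. *FD groups are closed under quotients, extensions and subgroups of finite index.*

*Proof.* Recall that divisible subgroups are direct summands.

(1) Quotients are clear. Suppose $A\subset B$, with $NA$ and $N(B/A)$ divisible. Splitting off $NA$, we may assume $NA=0$. Then multiplication by $N$ maps $B/A$ onto $NB$, so $N^2B$ is divisible.

(2) Write $A=NA\oplus A'$ with $NA$ divisible. Then $A'\cong A/N$ and $A'\subset A[N]$.

(3) The first two assertions follow from (1) and (2). A subgroup of finite index contains every divisible subgroup. ∎

*Proof of Theorem A.* Suppose first that $L=k$. Over $\bar k$, a morphism from a dense open subset of a smooth projective variety to an abelian variety extends to the whole variety, and so factors through the Albanese map. Therefore:

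$(*)$ *Such a morphism vanishes on every zero-cycle in its domain whose class lies in $F^2$.*

Let $X^\circ$ be the domain of $\pi$. The closure of the graph of $\pi$ is a correspondence. It induces a map $\pi_*\colon CH_0(X)\to CH_0(Y)$, which is the usual push-forward on cycles supported in $X^\circ$ [Fu2, §16.1]. Applying $(*)$ to $X^\circ\to Y\to\mathrm{Alb}_Y$ gives $\pi_*F^2(X)\subset F^2(Y)$.

Spread out a closed point of the generic fibre of $X^\circ\to Y$. This gives a locally closed $W\subset X^\circ$ that is finite étale, of some degree $d$, over a dense open $V\subset Y$.

Represent a class in $F^2(Y)$ by a cycle $z$ on $V$. Let $z'$ be its pull-back to $W$, viewed as a cycle on $X$. It has degree zero, and $\pi_*z'=dz$. Moreover, $\mathrm{alb}(z')$ is the value on $z$ of the trace of $W\to X\to\mathrm{Alb}_X$, so it vanishes by $(*)$. Hence
$$d\,F^2(Y)\subset \pi_*F^2(X)\subset F^2(Y).$$

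For general $L$, apply this to $Y_L$ and compose with the push-forward $F^2(Y_L)\to F^2(Y)$, whose image contains $[L:k]F^2(Y)$. We obtain a map $F^2(X)\to F^2(Y)$ with cokernel killed by $d[L:k]$. By Lemma 1(1), $F^2(Y)$ is almost divisible. By (I) and Lemma 1(2), it is FD. ∎

No finite morphism between smooth projective models is needed, so the obstacle described in [GR, Rem. 5.7] does not arise.

If $\pi$ is birational, then $\pi_*$ and $(\pi^{-1})_*$ are mutually inverse, as one checks on open sets where $\pi$ is an isomorphism. Thus $F^2$ is a birational invariant of smooth projective surfaces.

## 3. Symbols along the boundary

We turn to Theorem B. By birational invariance we may blow up points outside $U$. So we assume that $D=X\setminus U=D_1\cup\dots\cup D_r$ is a simple normal crossing divisor. Let $S$ be its set of crossing points, and put
$$M=\ker\bigl(H_0(U)\to CH_0(X)\bigr).$$
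Points are closed, and curves are integral, unless stated otherwise.

For a discrete valuation $v$, the tame symbol $\partial_v\{f,g\}$ is the residue class of $(-1)^{v(f)v(g)}g^{v(f)}f^{-v(g)}$. For $F,G\in k(X)^\times$ we have the classical identity of cycles (see [Ka])
$$\sum_{C\subset X}\operatorname{div}\partial_C\{F,G\}=0. \tag{1}$$

Call $F\in k(X)^\times$ *good* if no $D_i$ occurs in its divisor. Then the set $Z(F)=D\cap|\operatorname{div}F|$ is finite, and $F$ is a unit at every other point of $D$.

Let $P\subset D$ be finite. The semilocal ring of $X$ at $P$ and the generic points of $D$ is factorial, and it surjects onto the corresponding ring of $D$. Together with the Chinese remainder theorem, this gives three facts that we use freely.

* A divisor with no component in $D$ has a good local equation valid at all points of $P$.
* An element of $\prod_i k(D_i)^\times$ that is a unit on $D$ at $P$ lifts to a good function that is a unit at $P$.
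* There are good functions with any prescribed finite jets at $P$. (To ensure goodness, also prescribe the value $1$ at a further point of each $D_i$.)

### Local symbols

Let $C\not\subset D$ be a curve. If $\varphi\in k(C)^\times$ lies in $1+\mathfrak m_{C,x}$ for all $x\in C\cap D$, then $\operatorname{div}\varphi=0$ in $H_0(U)$. Indeed, for nonconstant $\varphi$, the preimage of $\mathbb P^1\setminus\{1\}\cong\mathbb A^1$ in the normalization of $C$ maps into $U$ and is finite over $\mathbb A^1$. It is therefore a Suslin homotopy from the zeros of $\varphi$ to its poles. These are the only relations in $H_0(U)$ that we need.

Now let $\varphi\in k(C)^\times$ be arbitrary and let $x\in C\cap D$. Choose $\varphi'\in\varphi\cdot(1+\mathfrak m_{C,x})$ lying in $1+\mathfrak m_{C,y}$ for all other $y\in C\cap D$. To do so, apply the Chinese remainder theorem to a numerator and a denominator of $\varphi$. Define
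$$(C,\varphi)_x=\bigl[(\operatorname{div}\varphi')|_U\bigr]\in H_0(U).$$
By the relations above, this is independent of $\varphi'$, is a homomorphism in $\varphi$, and satisfies
$$\bigl[(\operatorname{div}\varphi)|_U\bigr]=\sum_{x\in C\cap D}(C,\varphi)_x. \tag{2}$$

For good $F,G$ and $x\in D$, put
$$(F,G)_x=\sum_{C\ni x,\ C\not\subset D}(C,\partial_C\{F,G\})_x.$$
This is bilinear and antisymmetric. By (1) and (2),
$$\sum_{x\in D}(F,G)_x=0. \tag{3}$$

If $G$ is a unit at $x$, then $(F,G)_x=\sum_{C\ni x}v_C(F)\,(C,G)_x$. In that case the symbol lies in $M$, and it depends only on $G(x)$ and on $F$ up to units at $x$. In particular, it vanishes if $G(x)=1$.

**Lemma 2.** *For $x\in D\setminus S$ there is a homomorphism $\sigma_x\colon k(x)^\times\to M$ such that*
$$(F,G)_x=\sigma_x\bigl(\partial_x\{F|_D,G|_D\}\bigr)$$
*whenever $F,G$ are good and one of them is a unit at $x$.*

*Proof.* By bilinearity and antisymmetry, it suffices to show that $(F,G)_x=0$ when $G$ is a unit at $x$ and $v_x(F|_D)=0$.

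Divide $F$ by a lift of $F|_D$ that is a unit at $x$. This reduces us to the case $F|_D=1$. Keeping $G(x)$ fixed, arrange that $G$ has value $1$ on $Z(F)\setminus\{x\}$. At every $y\neq x$ in $D$, one of $F,G$ is now a unit with value $1$, so $(F,G)_y=0$. Apply (3). ∎

Put $I_i=\bigoplus_{x\in D_i\setminus S}k(x)^\times$ and $I=\bigoplus_iI_i$. The maps $\sigma_x$ define a homomorphism
$$\sigma\colon I\to M.$$
Let $\delta\colon K_2(k(D_i))\to I_i\to M$ be the tame symbol followed by $\sigma$.

For $x\in D_i$, set $R_x=\mathcal O_{D_i,x}^\times$ if $x\notin S$, and $R_x=1+\mathfrak m_{D_i,x}$ if $x\in S$. The *support* of $f\in k(D_i)^\times$ is the finite set $\operatorname{supp}f=\{x\in D_i: f\notin R_x\}$.

**Lemma 3.** *If $f,g\in k(D_i)^\times$ have disjoint supports, then $\delta\{f,g\}=0$.*

*Proof.* Extend $f$ and $g$ by $1$ on the other components of $D$. Since the crossings are normal, each extension is a unit on $D$ outside its support.

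Lift $f$ to a good $F$ that is a unit at $\operatorname{supp}g$. Then $Z(F)$ misses $\operatorname{supp}g$, so $g$ lifts to a good $G$ that is a unit at $Z(F)$. At each $x\in D$, one of $F,G$ is a unit. If $x$ lies on some $D_j$ with $j\ne i$, this unit has value $1$, so $(F,G)_x=0$. By Lemma 2, the remaining terms of (3) add up to $\delta\{f,g\}$. ∎

**Lemma 4.** *The map $\sigma\colon I\to M$ is surjective.*

*Proof.* We compute in $Q=H_0(U)/\sigma(I)$.

*Step 1: if $G$ is a unit at $x\in D$, then $(F,G)_x=0$ in $Q$.* We may assume that $G$ has value $1$ on $(S\cup Z(F))\setminus\{x\}$. Every other term of (3) is then zero, or lies in $\sigma(I)$ by Lemma 2. This proves Step 1.

Fix $x\in D$. Call good functions $F,G$ *separated* if $Z(F)\cap Z(G)\subset\{x\}$. For such a pair, Step 1 and (3) give $(F,G)_x=0$ in $Q$.

*Step 2: there is $e_x\in Q$ such that $(C,\varphi)_x=\operatorname{ord}_x(\varphi)\,e_x$ for all $C$ and $\varphi$.* Here $\operatorname{ord}_x(\varphi)$ is the coefficient of $x$ in $\operatorname{div}\varphi$.

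Let $\mathcal O=\mathcal O_{X,x}$, with maximal ideal $\mathfrak m$. For coprime $f,g\in\mathcal O$ with $f$ good, put
$$\ell(f,g)=\operatorname{length}\mathcal O/(f,g),\qquad \langle f,g\rangle=\sum_{C\ni x,\ v_C(f)>0}v_C(f)\,(C,g)_x\in Q.$$
It suffices to find $e_x$ with $\langle f,g\rangle=\ell(f,g)e_x$, since we can take $f$ to be a local equation of $C$.

Both $\ell$ and $\langle\ ,\ \rangle$ take products in the second variable to sums. Both are unchanged when $g$ is altered by a multiple of $f$ or, by Step 1, multiplied by a unit. In particular, $g$ may be altered modulo a high power of $\mathfrak m$. If $g$ is good and separated from $f$, then
$$\langle f,g\rangle-\langle g,f\rangle=(f,g)_x=0. \tag{4}$$

For a good parameter $u\in\mathfrak m\setminus\mathfrak m^2$, the ring $\mathcal O/u$ is a discrete valuation ring. Hence $\langle u,g\rangle=\ell(u,g)e(u)$ for some $e(u)\in Q$. By (4), $e(u)=e(u')$ if $u,u'$ are transversal and separated. Any two good parameters are transversal to, and separated from, a common third. So $e(u)$ is a constant, which we call $e_x$.

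Now induct on $\ell(f,g)$, the case $\ell=0$ being clear. Alter $g$ so that it is good and separated from $f$. Choose a good parameter $u$ coprime to, and separated from, both $f$ and $g$. By (4) we may exchange $f$ and $g$, so we may assume that $f$ divides $g$ in $\mathcal O/u$. Write $g=hf+ug'$. Then
$$\ell(f,g)=\ell(u,f)+\ell(f,g'),\qquad \langle f,g\rangle=\langle u,f\rangle+\langle f,g'\rangle,$$
where the second equality uses (4) for $f$ and $u$. Since $\ell(u,f)>0$, the induction hypothesis applies to $(f,g')$. This proves Step 2.

*Step 3.* A class in $M$ is represented by a cycle $z=\sum_C\operatorname{div}\varphi_C$ supported in $U$. We may assume that no $D_i$ occurs among the curves $C$. To remove $D_i$, subtract the identity (1), taking $G$ to be a good lift of $\varphi_{D_i}$ and $F$ to have order $1$ along $D_i$ and order $0$ along the other $D_j$.

By (2) and Step 2, the image of $z$ in $Q$ is $\sum_{x\in D}\bigl(\sum_C\operatorname{ord}_x\varphi_C\bigr)e_x$. Each inner sum is the coefficient of $x$ in $z$, which is zero. ∎

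## 4. Symbols of norm one

Let $k_i$ be the field of constants of $D_i$. The norms $N_i\colon I_i\to k_i^\times$ define a map $N\colon I\to\prod_ik_i^\times$. Its image has finite index, because it contains all $n$-th powers for some $n\ge1$.

**Lemma 5.** *The group $M^0=\sigma(\ker N)$ is FD.*

*Proof.* It suffices to treat $\sigma(\ker N_i)$ for one $i$. Put $\Sigma=S\cap D_i$.

*Step 1: $\delta$ is a sum of local terms.* Let $x\in D_i$ and $f,g\in k(D_i)^\times$. By weak approximation, choose $f'\in fR_x$ and $g'\in gR_x$ whose supports meet at most in $x$. Put $\delta_x(f,g)=\delta\{f',g'\}$.

By Lemma 3, changing just one of $f',g'$ to another admissible choice does not change this value. Two choices $(f',g')$ and $(f'',g'')$ are linked by such changes, through an element of $gR_x$ whose support meets those of $f'$ and $f''$ at most in $x$. So $\delta_x$ is a well-defined bilinear map on $k(D_i)^\times/R_x$.

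For each $x\in\operatorname{supp}f$, choose $g_x\in gR_x$ whose support meets that of $f$ at most in $x$. Then $g/\prod g_x$ has support disjoint from that of $f$. Lemma 3 gives
$$\delta\{f,g\}=\sum_x\delta_x(f,g). \tag{5}$$

*Step 2: $\delta_x=0$ for $x\notin\Sigma$.* Here $k(D_i)^\times/R_x=\mathbb Z$, so $\delta_x(f,g)=v_x(f)v_x(g)c_x$ for some $c_x\in M$.

Let $P\subset D_i\setminus\Sigma$ be a finite set of sufficiently large degree. By Riemann–Roch, there is a function $h$ that vanishes on $\Sigma$ and has polar divisor exactly $\sum_{y\in P}y$. The supports of $h$ and $1-h$ meet exactly in $P$, so
$$0=\delta\{h,1-h\}=\sum_{y\in P}c_y.$$
Comparing a set $P\not\ni x$ with $P\cup\{x\}$ gives $c_x=0$.

*Step 3: the terms at $s\in\Sigma$.* Given $f\neq0,1$, choose $h$ close to $f$ at $s$ and vanishing on $\Sigma\setminus\{s\}$. By (5) and Step 2,
$$\delta_s(f,1-f)=\delta\{h,1-h\}=0.$$
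So $\delta_s$ factors through $K_2(k(D_i))$. On pairs of units at $s$ it depends only on their residues. Its values on such pairs therefore generate a quotient $B_s$ of $K_2(k(s))$, which is FD by (III).

Let $t$ be a uniformizer at $s$. Every $\xi\in K_2(k(D_i))$ is the sum of a symbol $\{t,u\}$, with $u$ a unit at $s$, and of symbols of two units. If $\partial_s\xi=1$, then $u\in R_s$, and so $\delta_s(\xi)\in B_s$.

*Step 4.* Let $H\subset K_2(k(D_i))$ be the common kernel of the $\partial_s$ for $s\in\Sigma$. Steps 1–3 give $\delta(H)\subset\sum_sB_s$. Equality holds, because any residue at $s$ is represented by a function with value $1$ on $\Sigma\setminus\{s\}$. Hence $\delta(H)$ is FD.

By weak approximation, $K_2(k(D_i))\to\bigoplus_{s\in\Sigma}k(s)^\times$ is onto. So the sequence
$$H\to\ker N_i\to V(D_i)\to0$$
is exact. Thus $\sigma(\ker N_i)/\delta(H)$ is a quotient of $V(D_i)$. We conclude by (II), applied over $k_i$, and Lemma 1. ∎

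## 5. Proof of Theorem B

The kernel of $\mathrm{Alb}_U\to\mathrm{Alb}_X$ is a torus $T$. We recall Serre's description ([Se1]; see also [SS]).

Over $\bar k$, the character group of $T$ is the group $J$ of divisors supported on $D_{\bar k}$ that are algebraically equivalent to zero. Write $\chi_m$ for the character attached to $m\in J$. The Albanese morphism $a\colon U\to\mathrm{Alb}_U$ is a rational section of the $T$-torsor $X\times_{\mathrm{Alb}_X}\mathrm{Alb}_U$ over $X$. Its push-out along $\chi_m$ has divisor $m$.

This torsor is trivial near any finite subset of $X$. There we can write
$$a=b+\tau, \tag{6}$$
where $b$ is a regular map to $\mathrm{Alb}_U$, $\tau$ is a rational map to $T$, and $\chi_m\circ\tau$ is a local equation of $m$.

**Lemma 6.** *Suppose that every $k_i$ equals $k$, so that $J\subset\mathbb Z^r$. Then $\mathrm{alb}\circ\sigma=\omega\circ N$, where*
$$\omega\colon(k^\times)^r=\operatorname{Hom}(\mathbb Z^r,k^\times)\to\operatorname{Hom}(J,k^\times)=T(k)$$
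*is restriction.*

*Proof.* We follow the usual proof of Weil reciprocity. Work over $\bar k$. Let $\nu\colon\tilde C\to X$ be the normalization of a curve not contained in $D$, and let $\varphi$ be a function on $\tilde C$ that is a unit above $D$. For $m\in J$ write $\nu^*m=\sum n_yy$, so that $\sum n_y=0$. We claim that
$$\chi_m\bigl(\mathrm{alb}(\nu_*\operatorname{div}\varphi)\bigr)=\prod_y\varphi(y)^{n_y}. \tag{7}$$

This is clear if $\varphi$ is constant. Otherwise, let $h\colon\mathbb P^1\dashrightarrow\mathrm{Alb}_U$ be the trace of $a\circ\nu$ along $\varphi$. It is regular at $0$ and $\infty$. Translate it so that $h(\infty)$ is the identity.

The projection of $h$ to $\mathrm{Alb}_X$ is constant, so $h$ takes values in $T$. Taking the trace of (6) near each fibre of $\varphi$ shows that $\chi_m\circ h$ has divisor $\varphi_*\nu^*m$. Hence $\chi_m(h(t))=\prod_y(t-\varphi(y))^{n_y}$. Setting $t=0$ proves (7).

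Now let $x\in D_i\setminus S$ and $c\in k(x)^\times$. By Lemma 2, $\sigma_x(c)$ is the divisor of a function on a curve transversal to $D$ at $x$. This function has value $c$ at $x$ and value $1$ at the other points of the curve on $D$. Apply (7) to the geometric components of that curve. We obtain $\chi_m(\mathrm{alb}\,\sigma_x(c))=N_{k(x)/k}(c)^{m_i}$, as required. ∎

*Proof of Theorem B.* Put $M'=M\cap F^2(U)$. Since $H_0(U)\to CH_0(X)$ is onto, the snake lemma gives an exact sequence
$$0\to M'\to F^2(U)\to F^2(X)\to T(k)/\mathrm{alb}(M).$$
We show that $M'$ is FD and that the last group is finite.

*Reduction to the case $k_i=k$.* By Lemma 4,
$$M/M^0\cong N(I)/N(\ker\sigma). \tag{8}$$
The group $N(I)$ has finite index in $\prod k_i^\times$, and $M^0$ is FD. Hence $M/n$ is finite for all $n\ge1$. The group $M/M'$ embeds in $T(k)$, so it has finite $n$-torsion. The exact sequence $(M/M')[n]\to M'/n\to M/n$ then shows that $M'/n$ is finite. The group $T(k)/n\subset H^1(k,T[n])$ is also finite.

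By Lemma 1, it now suffices to show that $M'$ is almost divisible and that $T(k)/\mathrm{alb}(M)$ has finite exponent. Both properties descend from a finite extension $L/k$, because pull-back followed by the norm is multiplication by $[L:k]$. We may therefore assume that every $k_i$ equals $k$.

*Relations from constant functions.* Let $E=\sum n_CC$ be a divisor on $X$ and let $c\in k^\times$. Move $E$ in its linear equivalence class so that it avoids $S$ and contains no $D_i$. By (2) and Lemma 2,
$$0=\sum_Cn_C\sum_{x\in C\cap D}(C,c)_x=\sum_{x\in D\setminus S}\sigma_x\bigl(c^{\,v_x(E|_D)}\bigr).$$
Hence $(c^{E\cdot D_i})_i\in N(\ker\sigma)$. So $N(\ker\sigma)$ contains the image of $\Lambda\otimes k^\times$, where
$$\Lambda=\{(E\cdot D_i)_i: E\in\operatorname{Div}X\}\subset\mathbb Z^r.$$

*Linear algebra.* The orthogonal complement $\Lambda^\perp\subset\mathbb Z^r$ consists of the numerically trivial divisors supported on $D$. (Curves over $k$ suffice to test this, by summing Galois conjugates.) A numerically trivial divisor has a nonzero multiple that is algebraically equivalent to zero [Ma]. Thus $J$ has finite index in $\Lambda^\perp$, and so $\Lambda$ has finite index in $J^\perp$.

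Write $\mathbb Z^r=J^\perp\oplus\Lambda'$. The maps $\Lambda\to J^\perp$ and $\Lambda'\to\operatorname{Hom}(J,\mathbb Z)$ are inclusions of lattices of finite index. After tensoring with $k^\times$, such an inclusion has finite kernel and cokernel, since in suitable bases it is a product of power maps on $k^\times$. Consequently $\omega$ has finite cokernel, and the image of $\Lambda\otimes k^\times$ has finite index in $\ker\omega$.

*Conclusion.* By Lemmas 4 and 6, $\mathrm{alb}(M)=\omega(N(I))$, which has finite index in $T(k)$. Lemma 6 also gives $M^0\subset M'$, and (8) gives
$$M'/M^0\cong\bigl(N(I)\cap\ker\omega\bigr)/N(\ker\sigma).$$
This group is finite by the two preceding steps. Since $M^0$ is FD, so is $M'$. The last assertion of Theorem B follows from Lemma 1(3). ∎
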